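\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\D}{\mathscr D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of Existence and Ergodicity\\
for Nonlinear Fokker-Planck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, R\"ockner and Wang recently constructed distributional solutions to a
class of degenerate nonlinear Fokker-Planck equations, and derived their rates
of convergence to equilibrium from nonlinear functional inequalities on balls.
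We give a short proof of both results by an implicit Euler scheme on the whole
space, using only the theorems of Riesz, Rellich and Schauder. The proof needs
one derivative less of the coefficients, and it removes the additional
condition on the nonlinearities that was imposed for the convergence rates.
\end{abstract}

\section{Introduction}

Let $V\in C^1(\R^d)$ be such that $Z(V):=\int_{\R^d}\e^{-V(x)}\dd x$ is finite,
and put
$$\rho_V:=\frac{\e^{-V}}{Z(V)},\qquad \mu(\dd x):=\rho_V(x)\dd x.$$
We write $\nu(f):=\int f\dd\nu$ for a measure $\nu$, and $\D_1^+$ for the set of
probability densities with respect to $\dd x$. The subject of this paper is the
equation
\begin{equation}\label{E}
\partial_t\rho_t={\rm div}\Big\{\big(\phi'(\rho_t)+\psi'(u_t)\big)\rho_V\nabla u_t\Big\},
\qquad u_t:=\frac{\rho_t}{\rho_V},\quad t\ge0,
\end{equation}
for $\rho_t\in\D_1^+$. Here $\phi,\psi\in C^1([0,\infty))$ are non-decreasing and
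vanish at $0$, and at least one of $\phi',\psi'$ is strictly positive on
$(0,\infty)$. The density $\rho_V$ is a stationary solution. Two special cases are
\begin{align}
&\partial_tu_t=L_V\psi(u_t),\quad L_V:=\Delta-\nabla V\cdot\nabla
&&(\phi=0),\label{Ea}\\
&\partial_t\rho_t=\Delta\phi(\rho_t)+{\rm div}\big(\rho_t\phi'(\rho_t)\nabla V\big)
&&(\psi=0).\label{Eb}
\end{align}

For $f\in C_0^\infty(\R^d)$ and a function $v\ge0$, set
\begin{equation}\label{G}
\begin{split}
\Gamma_f(v):=\int_{\R^d}\Big\{&\big[\phi(\rho_Vv)+\rho_V\psi(v)\big]\Delta f\\
&-\big[\rho_Vv\,\phi'(\rho_Vv)+\rho_V\psi(v)\big]\la\nabla V,\nabla f\ra\Big\}\dd x.
\end{split}
\end{equation}
The following notion of solution is the one used in \cite{HRW}.

\begin{defn}[Distributional solution]\label{D}
A measurable function $\rho:[0,\infty)\times\R^d\to[0,\infty)$ is called a
distributional solution to \eqref{E} if, for each $t\ge0$, one has
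$\rho_t\in\D_1^+$, the two square brackets in \eqref{G} are locally integrable
for $v=u_t$, and
\begin{equation}\label{W}
\int_{\R^d}f(\rho_t-\rho_0)\,\dd x=\int_0^t\Gamma_f(u_s)\,\dd s,
\qquad f\in C_0^\infty(\R^d).
\end{equation}
\end{defn}

Our only further assumption is the following.

\begin{enumerate}
\item[{\bf(A)}] $V$ is bounded from below, $\rho_0\in\D_1^+$, and
$u_0:=\rho_0/\rho_V$ is bounded.
\end{enumerate}

\begin{thm}\label{T1}
Under {\bf(A)}, there is a distributional solution to \eqref{E} starting from
$\rho_0$ with $\|u_t\|_\infty\le\|u_0\|_\infty$ for all $t\ge0$.
\end{thm}

\begin{rem}
For $V,\phi,\psi$ of class $C^2$, Theorem \ref{T1} is due to Huang, R\"ockner and
Wang \cite{HRW}. Following a proposal in \cite{DGGW}, they regularize
$V,\phi,\psi$ and $u_0$, solve quasilinear Neumann problems on balls by the
classical theory of \cite{LSU}, and pass to the limit by estimates in negative
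Sobolev spaces and the Aubin-Lions lemma. None of these steps is needed below.
The two special cases had been studied before.
\begin{enumerate}
\item[(1)] For \eqref{Ea} with $\psi(s)=s^m$, $m>1$, existence and decay are
treated in \cite{DGGW,GMP}. Rehmeier \cite{R} allows general $\psi$ when $V$ is
convex, using the Crandall-Liggett theory in $L^1(\mu)$.
\item[(2)] Equations of type \eqref{Eb} with bounded $\nabla V$ are solved by
Barbu and R\"ockner \cite{BR20,BR23} through nonlinear semigroups in $L^1(\R^d)$.
\end{enumerate}
\end{rem}

We turn to the long time behaviour. For $p\ge1$ and a probability density $v$
with respect to a probability measure $\nu$, the $p$-variance is
$$\Var_{p,\nu}(v):=\nu(\eta_p(v)),\qquad
\eta_p(s):=\begin{cases}\dfrac{s^p-1}{p-1},&p>1,\\[2mm] s\log s,&p=1.\end{cases}$$
Since $\eta_p''(s)=ps^{p-2}$ and $\eta_p(1)=0$, it is convex and non-negative.
Also $\Var_{2,\nu}(v)=\nu(|v-1|^2)$. Let
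$$B_n:=\{|x|\le n\},\qquad \mu_n:=\frac{1_{B_n}\mu}{\mu(B_n)},\qquad
a(f):=\phi'(\rho_Vf)+\psi'(f).$$

\begin{thm}\label{T2}
Under {\bf(A)}, the solution constructed for Theorem \ref{T1} has the following
properties.
\begin{enumerate}
\item[$(1)$] Let $p\in[1,\infty)$ and $\lambda>0$. Suppose that for all large $n$,
\begin{equation}\label{P}
\Var_{p,\mu_n}(f)\le\frac p\lambda\,\mu_n\big(a(f)f^{p-2}|\nabla f|^2\big)
\end{equation}
whenever $f\in C_b^1(B_n)$, $\mu_n(f)=1$ and $\inf_{B_n}f>0$. Then
$$\Var_{p,\mu}(u_t)\le\e^{-\lambda t}\,\Var_{p,\mu}(u_0),\qquad t\ge0.$$
\item[$(2)$] Let $\alpha:(0,\infty)\to(0,\infty)$. Suppose that for all large $n$,
\begin{equation}\label{WP}
\mu_n(|f-1|^2)\le\alpha(r)\,\mu_n\big(a(f)|\nabla f|^2\big)+r\|f\|_\infty^2
\end{equation}
whenever $r>0$, $0\le f\in C_b^1(B_n)$ and $\mu_n(f)=1$. Then
$$\mu(|u_t-1|^2)\le\inf_{r>0}\big\{\e^{-2t/\alpha(r)}+r\big\}\|u_0\|_\infty^2,
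\qquad t>0.$$
\item[$(3)$] If the hypothesis of $(2)$ holds with
$\alpha(r)=\delta(1+r^{-\theta})$, where $\delta,\theta>0$, then
$$\mu(|u_t-1|^2)\le\Big(\frac{2^{1+\theta}\delta}{\theta}\Big)^{\frac1\theta}
t^{-\frac1\theta}\,\|u_0\|_\infty^2,\qquad t>0.$$
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{T2} contains the convergence theorem of \cite{HRW}. There the
coefficients are $C^2$, the constant in (3) is unspecified, and a further
condition {\bf(B)} is imposed: for $r$ in bounded intervals and
$s\in[\kappa^{-1},\kappa]$,
$$\phi'(sr)\le\gamma(\kappa)\phi'(r),\qquad\psi'(sr)\le\gamma(\kappa)\psi'(r),
\qquad\text{with }\lim_{\kappa\downarrow1}\gamma(\kappa)=1.$$
This excludes, for instance, $\psi'(s)=\e^{-1/s}$. We avoid {\bf(B)} by letting
$n\to\infty$ in \eqref{P} and \eqref{WP} for a fixed function, before the
equation is used. For models satisfying these inequalities, see
\cite[Sections 5 and 6]{HRW}.
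\end{rem}

The proof rests on one observation. With respect to $\mu$, equation \eqref{E}
has no drift and a bounded diffusion coefficient $a(u_t)$, and constants solve
it. It can therefore be discretized directly in $H^1(\mu)$, where mass
conservation, the maximum principle and the dissipation of $\Var_{p,\mu}$ each
come from one test function. As $\mu$ is finite, the uniform bound makes the
region near infinity harmless.

The individual techniques are known. Implicit time discretization goes back to
Rothe \cite{Ro}; see Alt and Luckhaus \cite{AL} for degenerate equations. Solving
each step by freezing the coefficient and applying a fixed point theorem is
standard, as in \cite{BR20,J}, and \cite{J} also removes the time step and the
regularization in a single limit. Step (2) in Section 3 is an elementary
instance of the tightness argument of Rossi and Savar\'e \cite{RS}. Decay rates
for implicit schemes are derived from functional inequalities in \cite{CJS}, and
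the use of weak Poincar\'e inequalities follows \cite{RW}.

Section 2 sets up the scheme. Theorem \ref{T1} is proved in Section 3, and
Theorem \ref{T2} in Section 4.

\section{Implicit Euler approximations of \eqref{E}}

From now on {\bf(A)} is in force, $M:=\|u_0\|_\infty\ge1$, and $\|\cdot\|_2$ is
the norm of $L^2(\mu)$. Since $\rho_V$ is continuous, positive and bounded, the
function
$$a(x,s):=\phi'(\rho_V(x)s)+\psi'(s),\qquad (x,s)\in\R^d\times[0,\infty),$$
is continuous, positive for $s>0$, and bounded on $\R^d\times[0,R]$ for every
$R>0$. Note that $a(v)(x)=a(x,v(x))$. We work in the Hilbert space
$$H:=\big\{v\in W^{1,2}_{loc}(\R^d):\
\|v\|_H^2:=\|v\|_2^2+\|\nabla v\|_2^2<\infty\big\},$$
which contains $C_0^\infty(\R^d)$ and the constants. For $0\le v\in H$, let
$$I_p(v):=\mu\big(a(v)v^{p-2}|\nabla v|^2\big),$$
where for $p\ne2$ only functions bounded away from $0$ and $\infty$ will occur.

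Besides the Riesz representation theorem and the chain rule for Sobolev
functions, we use two textbook facts \cite[Theorem 7.26 and Corollary 11.2]{GT}.
By Rellich's theorem, bounded subsets of $W^{1,2}$ on a ball are relatively
compact in $L^2$. By Schauder's theorem, a continuous map of a non-empty closed
convex subset of a Banach space into itself has a fixed point if its image is
relatively compact.

\begin{lem}\label{L1}
For every $R>0$, the set $\{v\in H:\ 0\le v\le M,\ I_2(v)\le R\}$ is relatively
compact in $L^2(\mu)$.
\end{lem}

\begin{proof}
Fix $n\ge1$ and $\varepsilon\in(0,1)$. On the compact set
$B_n\times[\varepsilon,M]$ we have $\rho_V(x)a(x,s)\ge c$ for some $c>0$. Hence
every $v$ in the given set satisfies
$$\int_{B_n}|\nabla(v\vee\varepsilon)|^2\dd x
=\int_{B_n\cap\{v>\varepsilon\}}|\nabla v|^2\dd x\le\frac Rc.$$
By Rellich's theorem, the functions $1_{B_n}(v\vee\varepsilon)$ form a relatively
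compact subset of $L^2(\mu)$. Since
$\|v-1_{B_n}(v\vee\varepsilon)\|_2\le\varepsilon+M\mu(B_n^c)^{1/2}$ can be made
arbitrarily small, uniformly in $v$, the given set is totally bounded.
\end{proof}

A single parameter $h\in(0,1)$ will serve as time step, as added viscosity and
as lower bound. Let $K_h:=\{w\in L^2(\mu):\ h\le w\le M\}$.

\begin{lem}\label{L2}
For every $g\in K_h$ there exists $v\in K_h\cap H$ such that
$$\mu\big((v-g)f\big)+h\,\mu\big((a(v)+h)\la\nabla v,\nabla f\ra\big)=0,
\qquad f\in H.$$
\end{lem}

\begin{proof}
For $w\in K_h$, the left side of
\begin{equation}\label{LIN}
\mu(vf)+h\,\mu\big((a(w)+h)\la\nabla v,\nabla f\ra\big)=\mu(gf),\qquad f\in H,
\end{equation}
is an equivalent inner product on $H$. So \eqref{LIN} has a unique solution
$v=:Tw\in H$. We check the hypotheses of Schauder's theorem for $T$ on the closed
convex set $K_h\subset L^2(\mu)$.

(a) $T(K_h)\subset K_h$. For $f:=(v-M)^+-(h-v)^+$ we have
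$\la\nabla v,\nabla f\ra\ge0$, and $(v-g)f\ge f^2$ because $h\le g\le M$. Thus
\eqref{LIN} gives $\mu(f^2)\le0$, that is, $v\in K_h$.

(b) $T(K_h)$ is relatively compact. Taking $f=v$ gives
$h^2\|\nabla v\|_2^2\le M^2$. So $I_2$ is bounded on $T(K_h)$, and Lemma \ref{L1}
applies.

(c) $T$ is continuous. Let $w_j\to w$ in $K_h$, $v:=Tw$ and $z_j:=Tw_j-v$.
Subtracting the two equations and taking $f=z_j$, we get
$$\|z_j\|_2^2+h^2\|\nabla z_j\|_2^2
\le h\,\big\|(a(w)-a(w_j))\nabla v\big\|_2\|\nabla z_j\|_2.$$
Hence $\|z_j\|_2\le\frac12\|(a(w)-a(w_j))\nabla v\|_2$, which tends to $0$ by
dominated convergence.

A fixed point of $T$ is the required function.
\end{proof}

Start from $v_0:=h+(1-h)u_0\in K_h$. By Lemma \ref{L2}, choose successively
$v_k\in K_h\cap H$, $k\ge1$, such that
\begin{equation}\label{S}
\mu\big((v_k-v_{k-1})f\big)+h\,\mu\big((a(v_k)+h)\la\nabla v_k,\nabla f\ra\big)=0,
\qquad f\in H.
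\end{equation}
The approximate solution is the step function
$$u^h_t:=v_{\lceil t/h\rceil},\qquad t\ge0.$$

\begin{prp}\label{PR}
The scheme has the following properties.
\begin{enumerate}
\item[$(1)$] Mass: $\mu(v_k)=1$ for all $k\ge0$.
\item[$(2)$] Dissipation: for $p\ge1$ and $k\ge1$,
\begin{equation}\label{DI}
\Var_{p,\mu}(v_k)+hp\,I_p(v_k)\le\Var_{p,\mu}(v_{k-1}).
\end{equation}
In particular,
\begin{equation}\label{EN}
\int_0^\infty I_2(u^h_t)\,\dd t\le\frac{M^2}2.
\end{equation}
\item[$(3)$] Consistency: for $f\in C_0^\infty(\R^d)$ there is a constant $C_f$,
independent of $h$, such that $|\Gamma_f(v)|\le C_f$ whenever $0\le v\le M$, and
\begin{equation}\label{CO}
\bigg|\mu(fu^h_t)-\mu(fu_0)-\int_0^t\Gamma_f(u^h_s)\,\dd s\bigg|\le C_f(1+t)h,
\qquad t\ge0.
\end{equation}
\end{enumerate}
\end{prp}

\begin{proof}
(1) We have $\mu(v_0)=1$. Take $f=1$ in \eqref{S}.

(2) Since $h\le v_k\le M$, the function $f=\eta_p'(v_k)$ lies in $H$, and
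$\nabla f=pv_k^{p-2}\nabla v_k$. By convexity,
$\eta_p(v_k)-\eta_p(v_{k-1})\le(v_k-v_{k-1})f$. So \eqref{S} gives \eqref{DI}.
Summing \eqref{DI} over $k$ for $p=2$ gives \eqref{EN}, as
$\Var_{2,\mu}(v_0)\le M^2$.

(3) For $0\le v\le M$, the integrand in \eqref{G} is uniformly bounded and
vanishes outside the support of $f$. This gives the bound on $\Gamma_f$. For
$v=v_k$, the chain rule and $\nabla\rho_V=-\rho_V\nabla V$ yield
$$a(v)\rho_V\nabla v
=\nabla\big[\phi(\rho_Vv)\big]+\rho_Vv\,\phi'(\rho_Vv)\nabla V
+\rho_V\nabla\big[\psi(v)\big].$$
Integrating by parts, we obtain $-\mu(a(v)\la\nabla v,\nabla f\ra)=\Gamma_f(v)$,
and likewise $-\mu(\la\nabla v,\nabla f\ra)=\mu(vL_Vf)$. Therefore the sum of
\eqref{S} over $1\le k\le\lceil t/h\rceil$ reads
$$\mu(fu^h_t)-\mu(fv_0)
=\int_0^{h\lceil t/h\rceil}\big\{\Gamma_f(u^h_s)+h\,\mu(u^h_sL_Vf)\big\}\dd s.$$
Since $|v_0-u_0|\le Mh$, $0\le h\lceil t/h\rceil-t<h$, and $L_Vf$ is bounded,
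\eqref{CO} follows after enlarging $C_f$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
We first find a weak limit of $u^h_t$, and then pass to the limit in \eqref{CO}.

{\bf(1)} As $0\le u^h_t\le M$, a diagonal argument gives $h_j\downarrow0$ such
that $u^{h_j}_t$ converges weakly in $L^2(\mu)$ for every rational $t\ge0$. By
Proposition \ref{PR}(3),
$$\limsup_{j\to\infty}\big|\mu(fu^{h_j}_t)-\mu(fu^{h_j}_s)\big|\le C_f|t-s|,
\qquad s,t\ge0,\ f\in C_0^\infty(\R^d).$$
So $\mu(fu^{h_j}_t)$ converges for every $t\ge0$, and its limit is Lipschitz in
$t$. Since $C_0^\infty(\R^d)$ is dense in $L^2(\mu)$, it follows that
\begin{equation}\label{WL}
u^{h_j}_t\to u_t\quad\text{weakly in }L^2(\mu),\qquad t\ge0,
\end{equation}
for a weakly continuous curve $(u_t)_{t\ge0}$, which starts at $u_0$. Weak limits
preserve the properties $0\le u_t\le M$ and $\mu(u_t)=1$.

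The Lebesgue averages of $u_t$ over the balls $\{y:|y-x|\le1/m\}$ are continuous
in $(t,x)$. Their upper limit as $m\to\infty$ is thus a jointly measurable
function with values in $[0,M]$, and for each $t$ it equals $u_t$ a.e. We take
this version and put $\rho_t:=\rho_Vu_t\in\D_1^+$. The brackets in \eqref{G} are
bounded for $v=u_t$, so only \eqref{W} remains to be shown.

{\bf(2)} Fix $f\in C_0^\infty(\R^d)$ and $t,R>0$, and set
$$e_j(s):=\big|\Gamma_f(u^{h_j}_s)-\Gamma_f(u_s)\big|\le2C_f,\qquad
A_j:=\big\{s>0:\ I_2(u^{h_j}_s)\le R\big\}.$$
We claim that $1_{A_j}(s)e_j(s)\to0$ for every $s>0$. This is clear if $s\in A_j$
for only finitely many $j$. Otherwise, along the indices with $s\in A_j$, the
convergence $u_s^{h_j}\to u_s$ in \eqref{WL} is strong by Lemma \ref{L1}. By
dominated convergence, $\Gamma_f$ is continuous on $\{0\le v\le M\}$ in the norm
of $L^2(\mu)$, and the claim follows.

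By \eqref{EN} and Chebyshev's inequality, $(0,\infty)\setminus A_j$ has measure at
most $M^2/(2R)$. Together with the claim and dominated convergence, this gives
$$\limsup_{j\to\infty}\int_0^te_j(s)\,\dd s\le\frac{C_fM^2}R.$$
Since $R$ is arbitrary, $\int_0^te_j(s)\dd s\to0$. Now \eqref{W} follows from
\eqref{WL} and \eqref{CO} with $h=h_j$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first transfer the inequalities from the balls to the functions of the scheme.

\begin{lem}\label{L3}
Let $v\in K_h\cap H$ with $\mu(v)=1$. The hypothesis of Theorem \ref{T2}$(1)$
implies
\begin{equation}\label{P'}
\lambda\,\Var_{p,\mu}(v)\le p\,I_p(v),
\end{equation}
and the hypothesis of Theorem \ref{T2}$(2)$ implies
\begin{equation}\label{WP'}
\Var_{2,\mu}(v)\le\alpha(r)I_2(v)+rM^2,\qquad r>0.
\end{equation}
\end{lem}

\begin{proof}
Mollifying $v$, we find $w_n\in C^\infty(\R^d)$ with $h\le w_n\le M$ and
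$$\mu\big(1_{B_n}(|w_n-v|^2+|\nabla w_n-\nabla v|^2)\big)\le\frac1n.$$
Then $\mu_n(w_n)\to1$. The functions $f_n:=w_n/\mu_n(w_n)$ take values in
$[h/M,M/h]$, are admissible in \eqref{P} and \eqref{WP}, and satisfy
$\limsup_n\|f_n\|_\infty\le M$. Moreover, $f_n\to v$ in $\mu$-measure and
$1_{B_n}|\nabla f_n|^2\to|\nabla v|^2$ in $L^1(\mu)$. For each $p\ge1$, the
functions $\eta_p(f_n)$ and $a(f_n)f_n^{p-2}$ are uniformly bounded, and they
converge in $\mu$-measure to $\eta_p(v)$ and $a(v)v^{p-2}$. Hence
$$\Var_{p,\mu_n}(f_n)\to\Var_{p,\mu}(v),\qquad
\mu_n\big(a(f_n)f_n^{p-2}|\nabla f_n|^2\big)\to I_p(v).$$
It remains to let $n\to\infty$ in \eqref{P} and \eqref{WP} with $f=f_n$.
\end{proof}

The functional $v\mapsto\mu(\eta_p(v))$ is convex and continuous on the closed
convex set $\{0\le v\le M\}\subset L^2(\mu)$, hence weakly lower semicontinuous
there. So \eqref{WL} gives
\begin{equation}\label{LSC}
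\Var_{p,\mu}(u_t)\le\liminf_{j\to\infty}\Var_{p,\mu}(u^{h_j}_t),\qquad t\ge0,
\end{equation}
and it suffices to estimate the scheme.

\begin{proof}[Proof of Theorem \ref{T2} $(1)$]
By \eqref{DI} and \eqref{P'},
$$(1+\lambda h)\Var_{p,\mu}(v_k)\le\Var_{p,\mu}(v_{k-1}),\qquad k\ge1.$$
By convexity, $\Var_{p,\mu}(v_0)\le\Var_{p,\mu}(u_0)$. Therefore
$$\Var_{p,\mu}(u^h_t)\le(1+\lambda h)^{-t/h}\,\Var_{p,\mu}(u_0),$$
and \eqref{LSC} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} $(2)$]
Let $y_k:=\Var_{2,\mu}(v_k)/M^2\in[0,1]$. By \eqref{DI} and \eqref{WP'},
\begin{equation}\label{REC}
y_k+\frac{2h}{\alpha(r)}(y_k-r)\le y_{k-1},\qquad k\ge1,\ r>0.
\end{equation}
Equivalently, $(1+2h/\alpha(r))(y_k-r)\le y_{k-1}-r$. Iterating with $r$ fixed and
using $y_0-r\le1$, we obtain
$$\Var_{2,\mu}(u^h_t)\le M^2\big\{(1+2h/\alpha(r))^{-t/h}+r\big\}.$$
Apply \eqref{LSC} and take the infimum over $r>0$.
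\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} $(3)$]
Let $c:=(2^{1+\theta}\delta)^{-1}$, and suppose that $y_k>0$ for some $k\ge1$. For
$r=y_k/2\le1$ we have $\alpha(r)\le2\delta r^{-\theta}=(cy_k^\theta)^{-1}$, so
\eqref{REC} gives
$$y_k(1+chy_k^\theta)\le y_{k-1}.$$
In particular $y_{k-1}>0$. By the mean value theorem and $y_k\le1$,
$$y_k^{-\theta}-y_{k-1}^{-\theta}
\ge y_k^{-\theta}\big\{1-(1+chy_k^\theta)^{-\theta}\big\}
\ge\theta ch\,(1+ch)^{-1-\theta}.$$
The same bound holds at all earlier steps. Summing, we arrive at
$$y_k\le(\theta c\,kh)^{-\frac1\theta}(1+ch)^{1+\frac1\theta},$$
which is also true when $y_k=0$. Take $k=\lceil t/h\rceil$, so that $kh\ge t$.
Then \eqref{LSC} yields $\mu(|u_t-1|^2)\le M^2(\theta ct)^{-1/\theta}$, as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H. W. Alt, S. Luckhaus, \emph{Quasilinear elliptic-parabolic
differential equations,} Math. Z. 183 (1983), 311--341.

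\bibitem{BR20} V. Barbu, M. R\"ockner, \emph{From nonlinear Fokker-Planck
equations to solutions of distribution dependent SDE,} Ann. Probab. 48 (2020),
1902--1920.

\bibitem{BR23} V. Barbu, M. R\"ockner, \emph{The evolution to equilibrium of
solutions to nonlinear Fokker-Planck equation,} Indiana Univ. Math. J. 72 (2023),
89--131.

\bibitem{CJS} C. Chainais-Hillairet, A. J\"ungel, S. Schuchnigg,
\emph{Entropy-dissipative discretization of nonlinear diffusion equations and
discrete Beckner inequalities,} ESAIM Math. Model. Numer. Anal. 50 (2016),
135--162.

\bibitem{DGGW} J. Dolbeault, I. Gentil, A. Guillin, F.-Y. Wang,
\emph{$L^q$-functional inequalities and weighted porous media equations,}
Potential Anal. 28 (2008), 35--59.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order,} 2nd ed., Springer, Berlin, 1983.

\bibitem{GMP} G. Grillo, M. Muratori, M. M. Porzio, \emph{Porous media equations
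with two weights: smoothing and decay properties of energy solutions via
Poincar\'e inequalities,} Discrete Contin. Dyn. Syst. 33 (2013), 3599--3640.

\bibitem{HRW} X. Huang, M. R\"ockner, F.-Y. Wang, \emph{Existence and ergodicity
for nonlinear Fokker-Planck equations for probability density functions,}
arXiv:2610.01245.

\bibitem{J} A. J\"ungel, \emph{The boundedness-by-entropy method for
cross-diffusion systems,} Nonlinearity 28 (2015), 1963--2001.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva,
\emph{Linear and Quasilinear Equations of Parabolic Type,} Transl. Math. Monogr.
23, Amer. Math. Soc., Providence, 1968.

\bibitem{R} M. Rehmeier, \emph{Weighted $L^1$-semigroup approach for nonlinear
Fokker-Planck equations and generalized Ornstein-Uhlenbeck processes,}
arXiv:2308.09420.

\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Weak Poincar\'e inequalities and
$L^2$-convergence rates of Markov semigroups,} J. Funct. Anal. 185 (2001),
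564--603.

\bibitem{RS} R. Rossi, G. Savar\'e, \emph{Tightness, integral equicontinuity and
compactness for evolution problems in Banach spaces,} Ann. Sc. Norm. Super. Pisa
Cl. Sci. (5) 2 (2003), 395--431.

\bibitem{Ro} E. Rothe, \emph{Zweidimensionale parabolische Randwertaufgaben als
Grenzfall eindimensionaler Randwertaufgaben,} Math. Ann. 102 (1930), 650--670.

\end{thebibliography}
\end{document}
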